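# Addition with and without carry in an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Menshova described the functions expressible through addition modulo $2^n$ and bitwise XOR. We solve the same problem, with and without constants, in every prime base and in every base that is not a prime power, including base ten. In a prime base $p$ the answer depends on the Bernoulli numbers modulo $p$, and the binary description carries over unchanged only for $p\le3$. For the remaining bases $p^r$ we find the exact growth exponent of the number of expressible functions. In base two we also give an explicit basis of identities with the least possible number of variables.

## 1. Known and new results

Let $b\ge2$ and $D=\mathbb Z/b$. Write $\langle u\rangle\in\{0,\dots,b-1\}$ for the representative of $u\in D$. Let
$$A_{b,n}=(\mathbb Z/b^n;\,+,\oplus),$$
where $\oplus$ is digitwise addition modulo $b$. A *term function* is a function built from variables by $+$ and $\oplus$. A *polynomial function* may also use constants. Let $N_{b,n}(k)$ be the number of $k$-ary term functions.

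For $x=(x^{(1)},\dots,x^{(k)})\in A_{b,n}^k$, let $x_i\in D^k$ be the vector of $i$th digits, with $x_i=0$ for $i<0$. We say that $f:A_{b,n}^k\to A_{b,n}$ has the *rule* $g(X_0,\dots,X_{n-1})$ if
$$f(x)_i=g(x_i,x_{i-1},\dots,x_{i-n+1})\qquad(0\le i<n).$$
Here $X_l=(X_{l,1},\dots,X_{l,k})$ ranges over $D^k$. A rule, if it exists, is determined by the top digit of $f$.

When $b=p$ is prime, we write rules as reduced polynomials, meaning that all exponents are below $p$. A monomial of degree $d_l$ in $X_l$ has *weight* $\sum_l d_lp^{-l}$. If it is nonconstant, its *depth* is the largest $l$ with $d_l>0$.

### Previous results

The main theorem of Klyachko and Menshova [1] says that the term functions of $A_{2,n}$ are exactly the functions having a rule whose monomials are nonconstant and of weight at most $1$. Hence
$$\log_2N_{2,n}(k)=\binom{2^{n-1}+k}{k}-1.$$
They also prove that $A_{2,n}$ is term equivalent to a nilpotent ring and has a finite basis of identities. Their bound on the number of variables is $2^n$, and they leave open an explicit description of the identities. I know of no later improvement of these results.

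There is related work for odd primes. Polynomial formulas for carries appear in [2, 3], where Bernoulli numbers occur in the carry of multiplication. Kreinecker [4] classified the sets of functions on $\mathbb F_p$ that are closed under linear combinations and linear substitutions. These results concern functions of single digits.

### Prime bases

Let $B_j$ be the Bernoulli numbers, with $B_1=1/2$. They are $p$-integral for $j\le p-2$. Put
$$J=\{1\}\cup\{j:\ 2\le j\le p,\ B_{p-j}\not\equiv0\pmod p\}.$$
This set contains $1$, $p-1$ and $p$.

For $d\ge1$, let $\tau(d)$ be the least $t$ such that $d+(p-1)m$ is a sum of $t$ elements of $J$ for some $m\ge0$. We have $\tau(d)\ge\lceil d/p\rceil$. Equality holds for $d\ge p^2$, using only the summands $p-1$ and $p$.

Call a reduced monomial *admissible* if it is a single variable $X_{0,\nu}$, or if it has depth $L\ge1$ and
$$\sum_{l<L}d_lp^{-l}+\tau(d_L)\,p^{1-L}\le1.\tag{1}$$

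**Theorem 1.** Let $p$ be any prime and let $f:A_{p,n}^k\to A_{p,n}$.

(a) $f$ is a term function if and only if it has a rule that is a linear combination of admissible monomials.

(b) $f$ is a polynomial function if and only if
$$f(x)_i=(g+h_i)(x_i,x_{i-1},\dots)\qquad(0\le i<n),$$
where all monomials of $g(X_0,\dots,X_{n-1})$ have weight exactly $1$, and all monomials of each $h_i(X_0,\dots,X_i)$ have weight less than $1$.

Recall that $p$ is *regular* if it divides none of the numerators of $B_2,B_4,\dots,B_{p-3}$.

**Corollary.** For $n\ge2$ and $k\ge1$,
$$\log_pN_{p,n}(k)\le\binom{p^{n-1}+k}{k}-1-\sum_{l=0}^{n-2}\binom{p^l+k-2}{k-1}\sum_{\substack{2\le d\le p-3\\ d\text{ even}}}\binom{d+k-1}{k-1},$$
with equality if and only if $p$ is regular. The criterion of [1], "nonconstant monomials of weight at most $1$", is correct if and only if $p\le3$.

For example, if $1\le j<p$, then $x\mapsto px^j$ is a term function on $\mathbb Z/p^2$ exactly when $j\in J$. So $5x^2$ is not a term function modulo $25$. Modulo $37^2$, the function $37x^3$ is a term function, but $37x^5$ is not, because $37\mid B_{32}$.

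### Bases that are not prime powers

The *carry* is
$$c(u,v)=\frac{\langle u\rangle+\langle v\rangle-\langle u+v\rangle}{b}\in\{0,1\}.$$
Let $\Lambda$ be the group of linear forms $D^k\to D$. Define two additive groups of functions $D^k\to D$, both independent of $n$:

* $C$ is generated by the functions $c(\ell,\ell')$, with $\ell,\ell'\in\Lambda$;
* $R$ is generated by the functions $\psi(\ell)$, with $\ell\in\Lambda$ and $\psi:D\to D$ arbitrary.

**Theorem 2.** Suppose that $b$ is not a prime power and $n\ge2$.

(a) The term functions of $A_{b,n}$ are exactly the functions with a rule
$$\ell(X_0)+\kappa(X_1)+\rho_Z(X_1),\qquad Z=(X_2,\dots,X_{n-1}),$$
where $\ell\in\Lambda$, $\kappa\in C$, $\rho_0=0$, and $\rho_Z\in R$ is arbitrary for each $Z\ne0$. Consequently
$$N_{b,n}(k)=b^k\,|C|\,|R|^{\,b^{k(n-2)}-1}.$$

(b) The polynomial functions are exactly those of the form
$$f(x)_0=\ell(x_0)+a,\qquad f(x)_i=\ell(x_i)+\kappa(x_{i-1})+\rho_{i,z}(x_{i-1})\quad(1\le i<n).$$
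Here $z=(x_{i-2},\dots,x_0)$, and $a\in D$, $\ell\in\Lambda$, $\kappa\in C$, $\rho_{i,z}\in R$ are arbitrary.

(c) Let $b$ be squarefree. Then $\rho\in R$ if and only if, for each prime $p\mid b$ and each fixed value of $X\bmod b/p$, the function $\rho(X)\bmod p$ is a polynomial of degree less than $p$ in $X\bmod p$.

Thus the weight restriction on the lower digits disappears in these bases. In base ten, (c) gives $|R|=2^{(k+1)5^k}\,5^{\binom{k+4}{4}2^k}$.

### Prime-power bases

Let $\varphi$ be Euler's function.

**Theorem 3.** Fix $b=p^r$ and $n\ge2$. As $k\to\infty$,
$$\log N_{b,n}(k)=\Theta(k^d),\qquad d=b^{n-2}\bigl(b+(r-1)\varphi(b)\bigr).$$

For $r\ge2$ I obtain this exponent and the recursion in Lemma 1, but not a closed description of the functions. A closely related problem is to find the $\mathbb F_p$-dimension of the span of hyperplane indicators in $(\mathbb Z/p^r)^k$; see [5, 6] for bounds.

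### Identities in base two

Put
$$x\circ y=x+y-(x\oplus y).$$
In the next theorem, $0$ abbreviates $x\oplus x$ and $-x$ abbreviates $(2^n-1)x$.

**Theorem 4.** The following identities form a basis for the identities of $A_{2,n}$:

* **(I1)** $+$ and $\oplus$ are abelian group operations with the same zero, of exponents dividing $2^n$ and $2$ respectively;
* **(I2)** $(x\oplus y)\circ z=(x\circ z)\oplus(y\circ z)$;
* **(I3)** $(x\circ y)\circ(x\circ z)=(y\circ y)\circ(x\circ z)$;
* **(I4)** $(\cdots((y_0\circ y_1)\circ y_2)\cdots)\circ y_n=0$.

This basis uses $\max(3,n+1)$ variables, and no basis uses fewer.

## 2. Removing carry propagation

In every base, the definition of $\circ$ gives
$$(x\circ y)_i=c(x_{i-1},y_{i-1}).\tag{2}$$
For a group $G$ of $D$-valued functions, let $K(G)$ be the group generated by all $c(g,h)$ with $g,h\in G$. Thus $C=K(\Lambda)$. Define
$$T_1=\Lambda,\qquad T_n=\Lambda(X_0)+K(T_{n-1})(X_1,\dots,X_{n-1}).$$
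All these functions vanish at the origin.

**Lemma 1.** The pairs $(+,\oplus)$ and $(\circ,\oplus)$ give the same term functions on $\mathbb Z/b^n$. These are exactly the functions with a rule in $T_n$.

*Proof.* The operation $\circ$ is a term in $+$ and $\oplus$. Conversely, the map $(u,v)\mapsto(u\oplus v,u\circ v)$ preserves $u+v$. Since $c(\cdot,0)=0$, after $j$ iterations the lowest $j$ digits of the second entry vanish. After $n$ iterations the first entry is therefore the sum. For $b=2$ this equivalence is in [1].

Every $(\circ,\oplus)$-term is a $\oplus$-sum of variables and products $s\circ t$. For $n=1$ the products vanish. For $n>1$, reduction modulo $b^{n-1}$ is a homomorphism. So if $s,t$ have rules $g,h$ on $A_{b,n-1}$, then by (2) the product $s\circ t$ has the rule $c(g,h)(X_1,\dots,X_{n-1})$ on $A_{b,n}$. Induction on $n$ gives both inclusions. ∎

In particular, each $\kappa\in C$ gives a term function $\widehat\kappa$ with $\widehat\kappa(x)_i=\kappa(x_{i-1})$.

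We will also use inclusion–exclusion. Let $F$ be a function of $k$ arguments with values in an abelian group. For $I\subseteq\{1,\dots,k\}$, define its *$I$-component* by
$$F_I(x)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}F(x|_{I'}),$$
where $x|_{I'}$ is $x$ with the arguments outside $I'$ set to zero. Then $F=\sum_IF_I$. The component $F_I$ depends only on the arguments in $I$, and it vanishes when one of them is zero. It is identically zero if $F$ does not depend on some argument in $I$. The group $C$ is closed under linear substitutions, and hence under taking components.

## 3. Prime bases

Define the operation $m_j$ by
$$m_j(y^{(1)},\dots,y^{(j)})_i=y^{(1)}_{i-1}\cdots y^{(j)}_{i-1}.$$
It is multilinear with respect to $\oplus$.

**Lemma 2.** The term functions of $A_{p,n}$ are exactly those generated by $\oplus$ and the operations $m_j$ with $j\in J$.

*Proof.* Put
$$Q(X)=\frac1p\sum_{j=1}^p\binom pjB_{p-j}X^j.$$
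For integers $m\ge0$, Faulhaber's formula and Fermat's theorem give
$$Q(m)=\sum_{t=1}^mt^{p-1}\equiv m-\lfloor m/p\rfloor\pmod p.$$
Hence $c(u,v)\equiv Q(u)+Q(v)-Q(u+v)$ for integers $0\le u,v<p$. The linear terms cancel, so over $\mathbb F_p$
$$c=\sum_{j=2}^pc_j,\qquad c_j(u,v)=-\frac1p\binom pjB_{p-j}\bigl((u+v)^j-u^j-v^j\bigr).$$
Each $c_j$ has $p$-integral coefficients, and it vanishes modulo $p$ if $j\notin J$. By (2), $x\circ y$ is therefore a $\oplus$-linear combination of expressions $m_j(x,\dots,x,y,\dots,y)$ with $j\in J$.

The converse is a polarization argument, as in [4]. The degrees $2,\dots,p$ are distinct modulo $p-1$, so
$$c_j(u,v)=-\sum_{\lambda\in\mathbb F_p^\times}\lambda^{-j}c(\lambda u,\lambda v)\in C.$$
The $\{1,\dots,j\}$-component of $c_j(u_1+\dots+u_{j-1},u_j)$ is
$$-(j-1)!\binom{p-1}{j-1}B_{p-j}\,u_1\cdots u_j.$$
Its coefficient is nonzero for $j\in J\setminus\{1\}$, so these $m_j$ are term functions. Finally, $m_1(y)=m_p(y,\dots,y)$. ∎

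### Proof of Theorem 1(a)

By Lemma 2 and multilinearity, the term functions are spanned under $\oplus$ by compositions of the $m_j$ with $j\in J$. View such a composition as a rooted tree. Its leaves are labelled by variables, and the number of children of each internal vertex lies in $J$.

A tree of depth at least $n$ gives the zero function. Any other tree has a monomial rule, to which a leaf $x^{(\nu)}$ at level $l$ contributes the factor $X_{l,\nu}$. We show that, after reduction by $X^p=X$, the monomials arising in this way are exactly the admissible ones. Depth $0$ is clear, so let the depth be $L\ge1$. Reduction does not change the depth.

*Necessity.* Suppose the reduced monomial has degrees $d_l$. The tree has at least $d_l$ leaves at level $l$. At level $L$ it has $d_L+(p-1)m$ leaves for some $m\ge0$. So it has at least $\tau(d_L)$ internal vertices at level $L-1$.

Kraft's inequality says that $\sum_{\text{leaves}}p^{-\text{level}}\le1$ in a tree with at most $p$ children per vertex. Applying it to our tree with level $L$ deleted gives (1).

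*Sufficiency.* Let $M$ satisfy (1), which forces $d_0=0$. For $l=L-1,\dots,0$ we construct a family of $t_l\ge1$ trees with roots placed at level $l$. None of them is a single leaf, and the product of their monomials reduces to the part of $M$ at levels greater than $l$.

Start with $t_{L-1}=\tau(d_L)$. Take the $d_L$ variables of $M$ at level $L$, with multiplicity, and repeat one of them another $(p-1)m$ times. Distribute them among $\tau(d_L)$ roots as in the definition of $\tau$.

Any such family can be enlarged by one tree without changing the reduced product. Indeed, choose an existing subtree $u$ rooted at level $l+1$ and add the tree $m_{p-1}(u,\dots,u)$. This is allowed because $p-1\in J$. It replaces the monomial of $u$ in the product by its $p$th power.

If $l\ge1$, enlarge the family until its size plus $d_l$ is divisible by $p$. Add the $d_l$ leaves required at level $l$, and join everything in groups of $p$ using $m_p$. This gives the next family, with $t_{l-1}=\lceil(t_l+d_l)/p\rceil$. Hence, by (1),
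$$t_0=\Bigl\lceil\sum_{1\le l<L}d_lp^{-l}+\tau(d_L)p^{1-L}\Bigr\rceil=1.$$
The final family is a single tree with rule $M$. ∎

### Proof of Theorem 1(b)

Now leaves may also be constants. The $i$th digit of a tree is a scalar multiple of the monomial formed by its variable leaves. By Kraft's inequality, this monomial has weight at most $1$ after reduction. Weight $1$ is possible only if there are no constant leaves, and then the scalar is $1$ for every $i$. This proves necessity.

For sufficiency we use the converse of Kraft's inequality. Any finite list of levels with $\sum p^{-\text{level}}=1$ is the list of leaf levels of a tree with exactly $p$ children at each internal vertex. To build the tree, group vertices in $p$'s from the bottom up. So every monomial of weight $1$ is the rule of a tree of $m_p$'s.

Let $M$ be nonconstant, of weight $w<1$ and depth $L\le i$. To its leaves add $(1-w)p^L$ leaves at level $L$, each labelled by the constant $p^{i-L}$. The resulting tree of $m_p$'s computes $M$ in digit $i$ and zero in every other digit. For $M=1$, use the constant $p^i$. ∎

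### Proof of the Corollary

Associate with a reduced monomial $\prod_{l\le m}\prod_\nu X_{l,\nu}^{e_{l,\nu}}$ the integers $a_\nu=\sum_le_{l,\nu}p^{m-l}$. This is a bijection onto $\{0,\dots,p^{m+1}-1\}^k$, and the weight is $p^{-m}\sum a_\nu$. Taking $m=n-1$, there are $\binom{p^{n-1}+k}{k}-1$ nonconstant monomials of weight at most $1$.

Condition (1) implies weight at most $1$. The two conditions are equivalent when $\tau(d_L)=\lceil d_L/p\rceil$, since $1-\sum_{l<L}d_lp^{-l}$ is an integer multiple of $p^{1-L}$. For $p\le3$ we have $J=\{1,\dots,p\}$, so this always holds.

Let $p\ge5$ be regular. Then $J$ consists of $p-1$ and all odd numbers up to $p$. There are three cases.

* If $d\in J$, then $\tau(d)=1$.
* If $d$ is even and $2\le d\le p-3$, then $\tau(d)=2$, since $d=(d-1)+1$.
* If $d>p$, put $t=\lceil d/p\rceil\ge2$ and $e=tp-d$. For even $e$, write $d=(p-e)+(t-1)p$. For odd $e$, write $d=(p-e+1)+(p-1)+(t-2)p$. Thus $\tau(d)=t$.

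So a monomial of weight at most $1$ and depth $L\ge1$ is inadmissible exactly when $d_L$ is even, $d_L\le p-3$, and its part at levels less than $L$ has weight $1-p^{1-L}$. There are $\binom{p^{L-1}+k-2}{k-1}$ choices for that part and $\binom{d_L+k-1}{k-1}$ choices for the part at level $L$. Summing gives the stated equality.

If $p$ is irregular, then $J$ is a proper subset of the set just used, so $\tau$ can only increase. Moreover, $X_{1,1}^j$ is no longer admissible for each missing $j$. The inequality is therefore strict. ∎

## 4. Bases that are not prime powers

Each prime $q\mid b$ lets us isolate one pattern of lower digits, at the cost of a factor that is a power of $q$. Two different primes let us remove that factor. We write $\delta_a$ for the indicator function of a point $a$.

**Lemma 3.** Let $q$ be a prime dividing $b$, let $q^s$ be the exact power of $q$ in $b$, and put $\beta=b/q$. Let $U$ be the group of functions $D\to D$ generated by the functions $t\mapsto c(\lambda t+a,\beta)$ with $\lambda,a\in D$. Then $q^s\psi\in U$ for every $\psi:D\to D$.

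*Proof.* The group $U$ is closed under the substitutions $t\mapsto\lambda t+a$. Since
$$c(t,\beta)-c(t-1,\beta)=\delta_{-\beta}(t)-\delta_0(t),$$
it contains every $\delta_a-\delta_{a+\beta}$. Hence $q\delta_a$ is congruent modulo $U$ to the indicator of $a+\beta D$, which is a function of $qt$.

So for each $\psi$ there is a $\psi_1$ with $q\psi(t)\equiv\psi_1(qt)\pmod U$. Iterating, and using closure under $t\mapsto qt$, we get $q^s\psi(t)\equiv\psi_s(q^st)$ for some $\psi_s$.

If $a\in q^sD$, then $a+\beta\notin q^sD$. Therefore
$$\delta_a(q^st)=(\delta_a-\delta_{a+\beta})(q^st)\in U.$$
Thus every function of $q^st$ lies in $U$. ∎

**Lemma 4.** Suppose $b$ is not a prime power. Let $\Gamma$ be a family of $\{0,1\}$-valued functions separating the points of a finite set $\Omega$, and let $G\le D^\Omega$ be the group it generates. Suppose $\gamma(z_0)=1$ for some $\gamma\in\Gamma$. Then, for every $\rho\in R$, the function $\rho(X)\delta_{z_0}(z)$ on $D^k\times\Omega$ lies in $K(\Lambda+G)$.

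*Proof.* For each $z\ne z_0$ there is a $g_z\in G$ with $g_z(z_0)=1$ and $g_z(z)=0$. Indeed, if $\gamma'\in\Gamma$ separates $z$ from $z_0$, then one of $\gamma$, $\gamma'$, $\gamma-\gamma'$ works.

Fix a prime $q\mid b$. Put $\beta=b/q$ and $H=\beta G$, which is a $q$-group. Let
$$H_0=\{h\in H:h(z_0)=0\},\qquad H_1=\{h\in H:h(z_0)=\beta\}.$$
For $\ell\in\Lambda$ and $\lambda,a\in D$, consider
$$F=\sum_{h\in H_1}c(\lambda\ell+a\gamma,h)-\sum_{h\in H_0}c(\lambda\ell+a\gamma,h)\in K(\Lambda+G).$$
At a point $z\ne z_0$ the two sums cancel, because $H_1=H_0+\beta g_z$. Evaluating at $z_0$ gives
$$F(X,z)=|H_0|\;c(\lambda\ell(X)+a,\beta)\,\delta_{z_0}(z).$$

By Lemma 3, for every $\psi$ some power of $q$ times $\psi(\ell(X))\delta_{z_0}(z)$ lies in $K(\Lambda+G)$. This holds for two different primes $q$, so the function itself lies in $K(\Lambda+G)$. ∎

### Proof of Theorem 2

Computing the total carry of four digits in two ways gives
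$$c(s+u,t+v)=c(s,t)+\bigl[c(u,v)+c(s+t,u+v)-c(s,u)-c(t,v)\bigr].\tag{3}$$
If $s,t$ are linear forms and $u,v$ are constants, the bracket lies in $R$. It vanishes when $u=v=0$.

**(a)** For $n=2$ this is Lemma 1, so let $n\ge3$. Let $G=K(T_{n-2})$, written in the variables $Z$. Then
$$T_n=\Lambda(X_0)+K\bigl(\Lambda(X_1)+G\bigr).$$
All members of $G$ vanish at $Z=0$. By (3), every rule in $T_n$ therefore has the stated form.

Conversely, $T_n$ contains $\Lambda(X_0)$ and $C(X_1)$. The telescoping identity $g=\sum_{j=1}^{b-1}c(jg,g)$ shows that $K(G')\supseteq G'$ for every group $G'$. By induction, $G$ contains all coordinates of $Z$. So its $\{0,1\}$-valued generators $c(g,h)$ separate points, and at each $Z_0\ne0$ one of them equals $1$. Lemma 4 now gives $\rho(X_1)\delta_{Z_0}(Z)\in T_n$ for all $\rho\in R$ and $Z_0\ne0$.

The rule determines $\ell$, $\kappa$ and all the $\rho_Z$, which gives the count.

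**(b)** The functions of the stated form include the variables and constants, and they are closed under $\oplus$. Digit $i-1$ of such a function has the form $\ell(x_{i-1})+u(z)$. By (2) and (3), they are also closed under $\circ$. This proves necessity.

Conversely, the parts involving $a$, $\ell$ and $\kappa$ are polynomial functions. Fix $i\ge1$. Let $\Gamma$ consist of the constant $1$ and the indicators of the conditions $x^{(\nu)}_j=a$ with $j\le i-2$, viewed as functions of $z$.

Each member of $\Gamma$ is digit $i-1$ of a polynomial function whose other digits vanish. For the constant $1$, take $b^{i-1}$. For the indicator of $x_j^{(\nu)}=a$, take
$$\bigl(b^{i-2-j}x^{(\nu)}\oplus\langle-1-a\rangle b^{i-2}\bigr)\circ b^{i-2}.$$
Taking $\oplus$-sums, each $g$ in the group $G$ generated by $\Gamma$ has such a realization $\tilde g$.

Compute $\ell(x)$ using $\oplus$. Then $(\ell(x)\oplus\tilde g)\circ\tilde h$ has $i$th digit $c(\ell(x_{i-1})+g(z),h(z))$, and its other digits vanish. By Lemma 4, we can therefore place any $\rho(x_{i-1})\delta_{z_0}(z)$ in digit $i$, with zeros elsewhere. Summing over $i$ and $z_0$ proves (b).

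**(c)** Since $b$ is squarefree, $R$ is the direct product of its reductions modulo the primes $p\mid b$. The reduction modulo $p$ is spanned by the indicators of the conditions $\ell(X)=a$. By the Chinese remainder theorem it equals $\bigotimes_{q\mid b}V_q$, where $q$ runs over primes and $V_q$ is the $\mathbb F_p$-span of the corresponding indicators on $\mathbb F_q^k$.

For $q\ne p$, the space $V_q$ is translation invariant and contains
$$\sum_\ell\bigl(\delta_0(\ell(X))-\delta_1(\ell(X))\bigr)=q^k\delta_0(X).$$
So it contains all functions. The space $V_p$ is spanned by the powers $\ell^j$ with $0\le j<p$. By polarization, it consists of all polynomials of degree less than $p$. ∎

## 5. Prime-power bases

Let $b=p^r$ and $w_s=b+s\varphi(b)$ for $s\ge0$. Note that $w_s\le p^sb$. Let $E$ be the shift $E\psi(t)=\psi(t+1)$ on functions $D\to\mathbb Z$. Put $\Delta_a=E^a-1$ and $\iota(t)=\langle t\rangle$.

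The next lemma is a weighted version of a known degree bound for periodic functions, due to Weisman and to Wilson (see [7]).

**Lemma 5.**

(i) If $0\le j_\alpha<r$ and $\sum_\alpha p^{j_\alpha}>w_s$, then $\bigl(\prod_\alpha\Delta_{p^{j_\alpha}}\bigr)\iota\equiv0\pmod{bp^{s+1}}$.

(ii) $(\Delta_1^{w_{r-1}}\iota)(0)\not\equiv0\pmod{b^2}$.

*Proof.* Suppose $w=\sum p^{j_\alpha}\ge b$, and put
$$P(E)=\frac{\prod_\alpha(E^{p^{j_\alpha}}-1)}{E-1}.$$
There are at least two factors, so $P(1)=0$. Also $\Delta_1\iota=1-b\delta_{-1}$. Hence the values of $\bigl(\prod\Delta_{p^{j_\alpha}}\bigr)\iota$ are $-b$ times the coefficients of $P$ in $\mathbb Z[E]/(E^b-1)$.

Let $\zeta_e$ be a primitive $p^e$th root of unity. By Fourier inversion, the coefficient of $E^m$ is
$$\sum_{e=1}^rp^{-r}\operatorname{Tr}_{\mathbb Q_p(\zeta_e)/\mathbb Q_p}\bigl(P(\zeta_e)\zeta_e^{-m}\bigr).\tag{4}$$
Normalize the valuation by $v(p)=1$. We use two standard facts about $\mathbb Q_p(\zeta_e)$ [8, Chapters III–V]:

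* $v(\zeta_e^{p^j}-1)=p^j/\varphi(p^e)$ for $j<e$.
* The different has valuation $e-\frac1{p-1}$. Consequently the trace maps an ideal of valuation $a$ onto $p^{\lfloor a+e-1/(p-1)\rfloor}\mathbb Z_p$.

Put $y=(w-1)/\varphi(b)\ge1$. Then $v(P(\zeta_e))\ge p^{r-e}y\ge(1+r-e)y$, with equality for $e=r$. So the $e$th summand of (4) has valuation at least
$$\Bigl\lfloor y+(r-e)(y-1)-\tfrac1{p-1}\Bigr\rfloor.\tag{5}$$
If $w>w_s$, then $y\ge s+1+\frac1{p-1}$. This proves (i).

For (ii), take all $j_\alpha=0$ and $w=w_{r-1}$. Then $y=r+\frac1{p-1}-\frac1{\varphi(b)}$. The powers of $\zeta_r$ span the ring of integers, so for some $m$ the summand $e=r$ has valuation exactly $r-1$. If $e<r$, then $y\ge r\ge2$, and (5) is at least $r$.

Thus $\Delta_1^{w_{r-1}}\iota$ is nonzero modulo $b^2$ at some point. By (i), it is constant modulo $b^2$. ∎

### Proof of Theorem 3

*Upper bound.* Regard a rule as a function of $k$ arguments, the $\nu$th being $(X_{l,\nu})_l$. We prove by induction on $m$ that, for $g\in T_m$ and $0\le s<r$,
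$$g_I\equiv0\pmod{p^{s+1}}\quad\text{whenever }|I|>p^sb^{m-1}.\tag{6}$$
This is clear for $m=1$.

Assume (6), and let $g\in T_m$. If $p^j$ is the largest power of $p$ dividing a nonzero component $g_I$, then $|I|\le p^jb^{m-1}$. So we can write $g=\sum_\alpha p^{j_\alpha}\varepsilon_\alpha$, with repetitions allowed. Here $j_\alpha<r$, and $\varepsilon_\alpha$ is a $\{0,1\}$-valued function of at most $p^{j_\alpha}b^{m-1}$ arguments.

Since $E^{a\varepsilon}=1+\varepsilon\Delta_a$ for $\varepsilon\in\{0,1\}$, we have the integer identity
$$\langle g\rangle=\sum_S\Bigl(\prod_{\alpha\in S}\varepsilon_\alpha\Bigr)\cdot\Bigl(\prod_{\alpha\in S}\Delta_{p^{j_\alpha}}\,\iota\Bigr)(0),$$
where $S$ runs over all sets of indices. By Lemma 5(i), each summand either depends on at most $w_sb^{m-1}$ arguments or is divisible by $bp^{s+1}$.

Apply this to $g$, $h$ and $g+h$ in the definition of $c(g,h)$. It follows that every $g'\in T_{m+1}$ satisfies
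$$g'_I\equiv0\pmod{p^{s+1}}\quad\text{whenever }|I|>w_sb^{m-1}.\tag{7}$$
Since $w_s\le p^sb$, this completes the induction.

Take $m=n-1$ and $s=r-1$ in (7). Every rule in $T_n$ is then a sum of components with $|I|\le d$. Hence $\log N_{b,n}(k)=O(k^d)$.

*Lower bound.* For $m\ge2$, let $a_m\in C$ be the $\{1,\dots,m\}$-component of the total carry
$$\Bigl\lfloor\frac{\langle u_1\rangle+\dots+\langle u_m\rangle}{b}\Bigr\rfloor=\sum_{j=2}^mc(u_1+\dots+u_{j-1},u_j).$$
Directly from the definition, $a_b(1,\dots,1)=1$. In general $a_m(1,\dots,1)=-b^{-1}(\Delta_1^m\iota)(0)$. By Lemma 5(ii), this is nonzero in $D$ for $m=w_{r-1}$.

Form a tree with $\widehat a_{w_{r-1}}$ at the root and $n-2$ complete levels of $\widehat a_b$ below it. Label its $d$ leaves by distinct variables. The resulting term vanishes if any variable is $0$. It is nonzero when all variables equal $1$, because $\widehat a_b(b^j,\dots,b^j)=b^{j+1}$.

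Apply this term to each $d$-subset of $k$ variables. The $\oplus$-sums over different families of subsets are distinct, as evaluation at the indicator vectors of $d$-subsets shows. Thus $N_{b,n}(k)\ge2^{\binom kd}$. ∎

## 6. Proof of Theorem 4

In this section $b=2$, and we write $xy$ for $x\circ y$. By (2), $(xy)_i=x_{i-1}y_{i-1}$, so (I1)–(I4) hold in $A_{2,n}$.

View a $\circ$-monomial as a binary tree. Its *support* is the set of pairs $(l,\nu)$ such that $x^{(\nu)}$ labels a leaf at level $l$. A tree of depth less than $n$ has the rule $\prod X_{l,\nu}$, the product being over its support. Hence trees of depth less than $n$ with distinct supports give linearly independent functions on $A_{2,n}$.

### Completeness

In any model of (I1)–(I4), the product is commutative and distributes over $\oplus$. Trees of depth at least $n$ vanish, by (I4) and commutativity. Moreover $x+y=(x\oplus y)+xy$, so the iteration in Lemma 1 expresses $+$ through $\oplus$ and $\circ$.

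Thus the axioms reduce every term to a $\oplus$-sum of trees of depth less than $n$. By linear independence, it remains to derive that **trees with the same support are equal**.

*Step 1: subtrees rooted at the same level can be interchanged.* Substitute $x\oplus w$ for $x$ in (I3) and cancel. This gives $(xy)(wz)=(wy)(xz)$. Together with commutativity, it permits every permutation of the four factors.

The rest is the usual argument for commutative medial operations, by induction on the level. Level $1$ is commutativity. At a deeper level, if the two subtrees lie in the same half of the tree, apply induction in that half. Otherwise permute the four quarters to bring them into one half, interchange them there, and undo the permutation.

*Step 2: the bottom level can be relabelled freely, provided its set of variables is unchanged.* Let $L$ be the depth, and suppose three leaves at level $L$ carry $x,x,y$. Then level $L-1$ has at least two internal vertices.

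By Step 1 we can make these two vertices siblings and arrange a subtree $(xy)(xz)$ containing our three leaves. Apply (I3) and undo the interchanges. This changes one $x$ to $y$. Such changes, together with permutations, connect any two labellings that use the same set of variables.

*Step 3: induction on the depth.* Depth $0$ is trivial. Let two trees have the same support and depth $L\ge1$, and let $Y$ be their set of variables at level $L$. Cover $Y$ by $h=\lceil|Y|/2\rceil$ pairs $P_1,\dots,P_h$, repeating a variable if $|Y|$ is odd.

Each tree has at least $h$ sibling pairs at level $L$. By Step 2, we can relabel both trees so that these pairs are exactly $P_1,\dots,P_h$, possibly with repetitions. Treat the product of each $P_j$ as a new variable. The two trees now have depth $L-1$ and the same support, so they are equal by induction.

### Two variables do not suffice

Take the nine points of the affine plane over $\mathbb F_3$ and adjoin an identity element $e$. Define $u*u=e$. For distinct points $u,v$, let $u*v$ be the third point of their line. Interpret both $+$ and $\oplus$ as $*$.

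Any two elements generate an elementary abelian $2$-group, which is a power of the quotient $A_{2,1}$ of $A_{2,n}$. So this algebra satisfies all two-variable identities of $A_{2,n}$. It is not associative, since no group of exponent $2$ has order $10$.

### $n$ variables do not suffice

Let $F$ be the algebra of $(n+1)$-ary term functions of $A_{2,n+1}$. Over $\mathbb F_2$ it has a basis consisting of the distinct functions given by trees of depth at most $n$. Let $W$ be the span of the basis elements of depth $n$. Then $W\circ F=0$.

A tree of depth $n$ has at least $n+1$ leaves. Call it a *comb* if it has exactly $n+1$. Call a basis element *special* if it is given by a comb whose leaves carry distinct variables. The support of a special element already has Kraft sum $1$. So every tree representing it is itself a comb with distinct variables.

Let $\lambda:W\to\mathbb F_2$ be the sum of the coefficients of the special elements. Its kernel is an ideal of $(F;\oplus,\circ)$. By Lemma 1, the quotient $\overline F=F/\ker\lambda$ is also a quotient for $+$ and $\oplus$. A comb in distinct variables vanishes identically in $A_{2,n}$, but not in $\overline F$.

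We claim that $\overline F$ satisfies every identity $s=t$ of $A_{2,n}$ in $n$ variables. On $A_{2,n+1}$, the term $s\oplus t$ equals a sum of trees of depth $n$ in these variables, because the shallower basis elements remain independent on $A_{2,n}$.

Let $\theta$ be one of these trees, and let $u_1,\dots,u_n\in F$. Expand $\theta(u_1,\dots,u_n)$ by distributivity. The result lies in $W$. A special element can arise only if $\theta$ is a comb and every leaf is replaced by a single variable.

So $\lambda(\theta(u_1,\dots,u_n))=0$ if $\theta$ is not a comb. If $\theta$ is a comb, this value is the permanent of the $(n+1)\times(n+1)$ matrix whose rows are the linear parts of the elements placed at its leaves. Two rows coincide, because $\theta$ has only $n$ variables. Over $\mathbb F_2$ the permanent equals the determinant, so it is zero.

This proves the claim. Hence every basis of identities needs at least $\max(3,n+1)$ variables. ∎
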